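\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}

\title[A heat kernel proof of propagation of chaos]{A heat kernel proof of
propagation of chaos for two dimensional fractional Keller Segel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Salem's theorem on the mean field limit of planar
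particles driven by $a$-stable noises, $a\in(1,2)$, and attracting each other with
a force of size $|x|^{1-\alpha}$, $\alpha\in(1,a]$. The theorem asserts
propagation of chaos when $\alpha<a$, and convergence along subsequences when
$\alpha=a$ and the sensitivity is small. Both cases are deduced from one pointwise
inequality for the stable heat kernel and from Gronwall's lemma. Entropy, Fisher
information and moments play no role, and the corresponding assumptions on the
initial data can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Keller Segel equation describes cells which diffuse and are attracted by a
chemical signal of their own making, see \cite{BDP}. In its fractional versions the
cells perform L\'evy flights instead of Brownian motions. We are concerned with the
derivation of such an equation from a particle system, with no cut-off in the force.

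Fix $1<\alpha\le a<2$, a sensitivity $\chi>0$ and a time $T>0$. On $\R^2$, set
$K(x)=-x/|x|^{\alpha}$ and $K(0)=0$. Given independent $a$-stable processes
$Z^1,\dots,Z^N$, the particles solve
\begin{equation}\label{eq:part}
X^i_t=X^i_0+\int_0^t b^i_s\,ds+Z^i_t,\qquad
b^i_s=\frac{\chi}{N}\sum_{k\ne i}K(X^i_s-X^k_s).
\end{equation}
The limit equation is
\begin{equation}\label{eq:pde}
\partial_t\rho_t+\chi\nabla\cdot\big(\rho_t\,(K*\rho_t)\big)
+(-\Delta)^{a/2}\rho_t=0,
\end{equation}
and its counterpart at the level of trajectories is the nonlinear SDE
\begin{equation}\label{eq:sde}
X_t=X_0+\chi\int_0^t K*\rho_s(X_s)\,ds+Z_t,\qquad \rho_s=\text{law of }X_s .
\end{equation}
The passage from \eqref{eq:part} to \eqref{eq:pde} was justified by Salem
\cite[Theorem 2.1]{Sal}. The purpose of this paper is to prove that theorem in a
simpler way.

We write $\PP(E)$ for the probability measures on a Polish space $E$, with the weak
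topology, and $\lal\rho,f\ral=\int f\,d\rho$. The Skorokhod space of c\`adl\`ag
paths $[0,T]\to\R^2$ is $\DD$, and $Q_t$ is the marginal at time $t$ of
$Q\in\PP(\DD)$. The empirical measure of \eqref{eq:part} is
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{X^i}\in\PP(\DD).
\]
We set $\LL=-(-\Delta)^{a/2}$, and $C_b^\infty$ is the space of smooth functions
with bounded derivatives of all orders $\ge0$. Constants $C$ depend only on
$a,\alpha,\chi,T$ and on the exponents in the formula where they appear.

\section{Preliminaries and main results}

\subsection{Propagation of chaos}
Symmetric laws $F^N\in\PP(E^N)$ are called $\rho$-chaotic if, for each $k$, their
marginals on $E^k$ converge weakly to $\rho^{\otimes k}$. We use two classical
facts.

\begin{proposition}[{\cite[Proposition 2.2 and its proof]{Szn}}]\label{prop:szn}
\leavevmode
\begin{itemize}
\item[$(i)$] Symmetric laws $F^N$ are $\rho$-chaotic if and only if the associated
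empirical measures converge in law to $\rho$.
\item[$(ii)$] A sequence $(\mu^N)$ of random elements of $\PP(E)$ is tight if and
only if the mean measures $\E\mu^N$ are tight on $E$.
\end{itemize}
\end{proposition}

\subsection{Stable processes and their heat kernel}
An $a$-stable process is a L\'evy process $Z$ in $\R^2$ with
$\E e^{\ii\xi\cdot Z_t}=e^{-t|\xi|^a}$. Its generator is $\LL$. The density $g_t$
of $Z_t$ belongs to $C_b^\infty$ and satisfies, with $g=g_1$,
\[
\partial_tg_t=\LL g_t,\qquad g_t*g_s=g_{t+s},\qquad g_t(x)=t^{-2/a}g(t^{-1/a}x).
\]
Let $S$ be the positive random variable with $\E e^{-uS}=e^{-u^{a/2}}$. Since
$e^{-|\xi|^a}=\E e^{-S|\xi|^2}$, the density $g$ is a mixture of Gaussians:
\begin{equation}\label{eq:sub}
g(x)=\frac1\pi\,\E\big[Ve^{-V|x|^2}\big],\qquad V=\frac1{4S}.
\end{equation}
Integrating the Laplace transform of $S$ against $u^{k-1}du$ gives
$\Gamma(k)\,\E S^{-k}=\frac2a\Gamma(2k/a)$ for $k>0$. In particular
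\begin{equation}\label{eq:lambda}
\lambda:=\frac{2\,\E V^2}{\E V}=\frac{\Gamma(4/a)}{2\,\Gamma(2/a)}.
\end{equation}
Finally we recall Kanter's representation \cite{Kan}. Let $\beta=a/2$, let $U$ be
uniform on $(0,\pi)$, and let $Y$ be an independent exponential variable of mean
one. Then $S$ has the law of
\[
\frac{\sin(\beta U)}{(\sin U)^{1/\beta}}
\Big(\frac{\sin((1-\beta)U)}{Y}\Big)^{(1-\beta)/\beta}.
\]
We only retain from this that one may write
\begin{equation}\label{eq:kanter}
V=WY^{\delta},\qquad \delta=\frac{2-a}{a},\qquad W>0\text{ independent of }Y .
\end{equation}

\subsection{Notions of solution}
Solutions of \eqref{eq:part} and \eqref{eq:sde} are weak solutions in the usual
probabilistic sense. All processes are c\`adl\`ag and adapted to a filtration
$(\FF_t)$, the increments of the noise $(Z^1,\dots,Z^N)$, or $Z$, after time $s$
are independent of $\FF_s$, and the drift is a.s.\ integrable in time. For
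\eqref{eq:sde} we also ask that $\int_0^T\lal\rho_s,|K|*\rho_s\ral\,ds<\infty$. We
denote by $\mathcal S(\rho_0)\subset\PP(\DD)$ the set of laws of solutions of
\eqref{eq:sde} with initial law $\rho_0$.

For \eqref{eq:pde} we use the classical symmetrized formulation, as in
\cite{BDP,FT,LS}. Put
\[
H[\varphi](x,y)=\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x-y).
\]
For $\varphi\in C_b^\infty$ this function is continuous and bounded by
$\|\nabla^2\varphi\|_\infty+2\|\nabla\varphi\|_\infty$, because $1<\alpha<2$. As
$K$ is odd,
\begin{equation}\label{eq:sym}
\tfrac12\lal\rho\otimes\rho,H[\varphi]\ral=\lal\rho,\nabla\varphi\cdot K*\rho\ral
\qquad\text{whenever }\ \lal\rho,|\nabla\varphi|\,(|K|*\rho)\ral<\infty .
\end{equation}

\begin{definition}
A weak solution of \eqref{eq:pde} is a continuous curve
$[0,T]\ni t\mapsto\rho_t\in\PP(\R^2)$ such that, for all $t$ and all
$\varphi\in C_c^\infty(\R^2)$,
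\[
\lal\rho_t,\varphi\ral=\lal\rho_0,\varphi\ral+\int_0^t\Big(\lal\rho_s,\LL\varphi\ral
+\frac\chi2\lal\rho_s\otimes\rho_s,H[\varphi]\ral\Big)ds .
\]
\end{definition}

No integrability is required. By \eqref{eq:sym}, this is the distributional
formulation whenever the nonlinear term of \eqref{eq:pde} is defined by an
absolutely convergent integral. By It\^o's formula, the marginals of any element
of $\mathcal S(\rho_0)$ form a weak solution.

A cut-off and dominated convergence extend the definition to
$\varphi\in C_b^\infty$. If $f\in C_b^\infty$ and $\varphi_s=g_{t-s}*f$, then
$s\mapsto\varphi_s$ is $C^1$ with values in $C_b^2$, and
$\partial_s\varphi_s=-\LL\varphi_s$. So every weak solution satisfies
\begin{equation}\label{eq:duhamel}
\frac{d}{ds}\lal\rho_s,\varphi_s\ral
=\frac\chi2\lal\rho_s\otimes\rho_s,H[\varphi_s]\ral,\qquad 0\le s\le t .
\end{equation}

\subsection{Main result}
We first recall how the two regimes have been treated.

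In the \emph{Fair Competition} case $\alpha=a$, Salem \cite{Sal} adapts the method
of Fournier and Jourdain \cite{FJ}, which goes back to Osada. It\^o's formula is
applied to a regularization of $|X^1-X^2|^\e$, whose fractional Laplacian has to be
bounded from below. The resulting condition on $\chi$ depends on $\e$, and is
worked out for $\e$ close to $1$ and $a$ close to $2$. For the classical model
$a=\alpha=2$, this moment method was sharpened by Fournier and Tardy \cite{FT} and
by Tardy \cite{Tar}.

In the \emph{Diffusion Dominated} case $\alpha<a$, the proof in \cite{Sal} is of a
different nature and follows the entropy method of \cite{FHM,GQ}. It requires a
fractional Fisher information in $N$ variables, its lower semicontinuity, its
superadditivity and its affinity as $N\to\infty$, together with the theory of
\cite{HM} and a fractional Sobolev inequality. Rougerie \cite{Rou} gave short
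alternative proofs of superadditivity and affinity. This is the only simplification
we know of, and it leaves the scheme unchanged. The limit equation itself is
studied by entropy and $L^p$ estimates in \cite{LS}.

With $\lambda$ as in \eqref{eq:lambda}, define for $a\in(1,2)$
\begin{equation}\label{eq:chistar}
\chi_a^*=\frac{3-a}{a}\;2^{2a-3}\,(2-a)^{1-a/2}\,\lambda^{-a/2}.
\end{equation}
As $a\to2^-$ we have $\lambda\to\frac12$, and therefore $\chi_a^*\to2$.

\begin{theorem}\label{thm:main}
Let $\rho_0\in\PP(\R^2)$. For each $N\ge2$ consider any solution of
\eqref{eq:part} on $[0,T]$, and assume that the initial laws are $\rho_0$-chaotic.

\smallskip\noindent\textup{\textbf{Diffusion Dominated.}}
Let $1<\alpha<a<2$ and $\chi>0$. Then $\mu^N$ converges in law in $\PP(\DD)$ to a
deterministic limit $\rho$, the only element of $\mathcal S(\rho_0)$. The curve
$(\rho_t)_{t\in[0,T]}$ is the unique weak solution of \eqref{eq:pde} starting from
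$\rho_0$, and it belongs to $L^1(0,T;L^p(\R^2))$ for all
$p\in\big(1,\frac{2}{2-a}\big)$.

\smallskip\noindent\textup{\textbf{Fair Competition.}}
Let $1<\alpha=a<2$ and $0<\chi<\chi_a^*$. Then a subsequence of $(\mu^N)$ converges
in law in $\PP(\DD)$. For any such limit $\rho$, almost surely,
$(\rho_t)_{t\in[0,T]}$ is a weak solution of \eqref{eq:pde} starting from $\rho_0$
and
\begin{equation}\label{eq:riesz}
\int_0^T\!\!\iint|x-y|^{\e-a}\rho_t(dx)\rho_t(dy)\,dt<\infty
\qquad\text{for all }\e\in(0,1).
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{Sal}. The first case is stated there for i.i.d.\
data with finite entropy. The second is stated for $a$ in some interval $(a^*,2)$
and $\chi$ below some $\chi_a$ tending to $1$ as $a\to2^-$. One may thus take any
$a^*$ and $\chi_a=\chi_a^*/2$. Both cases are stated there under a moment bound of
order $\kappa\in(1,a)$, which passes to $\rho_0$ by Fatou's lemma and which we do
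not need. As in \cite{Sal}, the solutions of \eqref{eq:part} are given, and the
limit in the second case is allowed to be random. Appendix \ref{app}, which is not
needed for the theorem, shows that it is deterministic if $\rho_0$ has no atom.

The proof rests on the inequality
\[
H[g_t](x,y)\le A\,t^{-\alpha/a}\big(g_t(x)+g_t(y)\big)
\]
of Lemma \ref{lem:key}. When the dynamics is tested against a backward heat kernel,
the diffusion disappears, and this inequality bounds the interaction by the tested
quantity itself. What remains is a linear differential inequality for one bounded
function of time. For the particles it yields tightness (Proposition
\ref{prop:pair}). For the limit equation it shows that \emph{every} weak solution
satisfies $\rho_t\le C\,g_t*\rho_0$ (Proposition \ref{prop:bound}). Hence no
regularity has to be carried from the particles to the limit, which was the hardest
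step in \cite{Sal}.

Testing the symmetrized equation against a backward Gaussian is the idea behind
Wei's monotonicity formula \cite{Wei} for the classical Keller Segel equation. What
we add is its version for the stable kernel, and its use on the particle system.
The compactness argument of Proposition \ref{prop:limit} is the standard one of
\cite{FHM,FJ,Sal}, and Proposition \ref{prop:uniq} is the usual contraction
argument for mild solutions.

\section{Tightness estimate}

From now on we assume that either $\alpha<a$, or $\alpha=a$ and $\chi<\chi_a^*$.
The two cases are treated together.

\subsection{Useful estimates}
Set
\[
B=2\sqrt{\frac{\lambda}{2-a}},\qquad
A=\Big(\frac\lambda2\Big)^{\alpha-1}B^{2-\alpha}.
\]
When $\alpha=a$, definition \eqref{eq:chistar} reads $\chi_a^*=(3-a)/(aA)$.

\begin{lemma}\label{lem:key}
For all $t>0$ and $x,y\in\R^2$,
\begin{align}
|\nabla g_t(x)|&\le B\,t^{-1/a}g_t(x),\label{eq:grad}\\
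H[g_t](x,y)&\le A\,t^{-\alpha/a}\big(g_t(x)+g_t(y)\big).\label{eq:key}
\end{align}
\end{lemma}

With an unspecified constant, \eqref{eq:grad} is well known, see \cite{BJ}. We prove
it because the behaviour of $\chi_a^*$ as $a\to2$ depends on that constant.

\begin{proof}
By scaling we may take $t=1$. By \eqref{eq:sub},
\[
\nabla g(x)=-x\,h(x),\qquad h(x)=\frac2\pi\,\E\big[V^2e^{-V|x|^2}\big],
\]
and $h$ is a decreasing function of $|x|$. Under the probability with density
$V/\E V$, the variables $V$ and $e^{-V|x|^2}$ have nonpositive covariance, the
second being a nonincreasing function of the first. In view of \eqref{eq:lambda},
this says that
\begin{equation}\label{eq:h}
h\le\lambda g .
\end{equation}

\noindent$\diamond$ \emph{Proof of \eqref{eq:grad}.}
Let $\psi(u)=Wu^{1+\delta}e^{-Wu^\delta|x|^2}$, with $W,\delta$ as in
\eqref{eq:kanter}. An integration by parts gives
$\int_0^\infty\psi'(u)e^{-u}du=\int_0^\infty\psi(u)e^{-u}du\ge0$. Therefore
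\[
0\le\E\psi'(Y)=\E\big[(1+\delta-\delta V|x|^2)\,Ve^{-V|x|^2}\big],
\qquad\text{that is,}\qquad |x|^2h(x)\le\frac4{2-a}\,g(x).
\]
Multiplying by \eqref{eq:h} we get $|\nabla g|^2\le B^2g^2$.

\smallskip\noindent$\diamond$ \emph{Proof of \eqref{eq:key}.}
Let $r=|x-y|>0$. Since $2x\cdot(x-y)=r^2+|x|^2-|y|^2$,
\begin{align*}
r^\alpha H[g](x,y)&=\big(xh(x)-yh(y)\big)\cdot(x-y)\\
&=\frac{r^2}2\big(h(x)+h(y)\big)+\frac12\big(|x|^2-|y|^2\big)\big(h(x)-h(y)\big).
\end{align*}
The last term is nonpositive. Using \eqref{eq:h} in the second line, and
\eqref{eq:grad} in the first, we obtain
\[
r^\alpha H[g](x,y)\le\min\Big(\frac\lambda2r^2,\,Br\Big)\big(g(x)+g(y)\big).
\]
The minimum is at most $(\lambda r^2/2)^{\alpha-1}(Br)^{2-\alpha}=Ar^\alpha$.
\end{proof}

The next lemma turns the output of Gronwall's lemma into a negative moment. It is
the only place where the condition on $\chi$ enters.

\begin{lemma}\label{lem:riesz}
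There are $\gamma\in(\alpha-1,a)$ and $C$ with the following property. If
$0<t\le2T$ and $\nu$ is a nonnegative measure on $\R^2$ such that
\begin{equation}\label{eq:hyp}
\lal\nu,g_\tau\ral\le g_{t+\tau}(0)\,
\exp\Big(\chi A\int_\tau^{t+\tau}r^{-\alpha/a}dr\Big)\qquad\text{for all }\tau>0,
\end{equation}
then $\int|x|^{-\gamma}\nu(dx)\le Ct^{-\gamma/a}$.
\end{lemma}

\begin{proof}
Let $\theta=0$ if $\alpha<a$ and $\theta=\chi A$ if $\alpha=a$. In both cases the
exponential in \eqref{eq:hyp} is at most $C\big((t+\tau)/\tau\big)^\theta$, and our
standing assumption gives $\alpha-1<2-a\theta$. Fix $\gamma$ with
$\alpha-1<\gamma<\min(a,2-a\theta)$. As $g$ is radial, bounded and integrable, the
substitution $r=\tau^{-1/a}|x|$ shows that
$|x|^{-\gamma}=c\int_0^\infty\tau^{(2-\gamma)/a-1}g_\tau(x)\,d\tau$ for some
$c\in(0,\infty)$. Both sides are infinite at $x=0$. Hence
\[
\int|x|^{-\gamma}\nu(dx)\le
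C\int_0^\infty\tau^{\frac{2-\gamma}a-\theta-1}(t+\tau)^{\theta-\frac2a}\,d\tau
=C't^{-\gamma/a}.
\]
The integral converges at $0$ since $\gamma<2-a\theta$, and at infinity since
$\gamma>0$.
\end{proof}

We keep this exponent $\gamma$ until the end, and set $m=\gamma/(\alpha-1)>1$.

\subsection{Convergence/consistency of the particle system}

\begin{proposition}\label{prop:pair}
For every $N\ge2$, every solution of \eqref{eq:part} and every $t\in(0,T]$,
\[
\frac1{N^2}\sum_{i\ne j}\E\,|X^i_t-X^j_t|^{-\gamma}\le Ct^{-\gamma/a}.
\]
\end{proposition}

\begin{proof}
Fix $\tau>0$. For $s\in[0,t]$ put $\sigma=\tau+2(t-s)$ and
\[
R_s=\frac1{N^2}\sum_{i\ne j}g_\sigma(X^i_s-X^j_s).
\]
The generator of $Z^i-Z^j$ is $2\LL$, and $(\partial_s+2\LL)g_\sigma=0$. By It\^o's
formula and the oddness of $\nabla g_\sigma$, the process $R_s-\int_0^sD_u\,du$ is
a local martingale, where
\[
D_s=\frac2{N^2}\sum_j\sum_{i\ne j}\nabla g_\sigma(X^i_s-X^j_s)\cdot b^i_s .
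\]
Fix $j$ and write $y_i=X^i_s-X^j_s$. In $b^i_s$, we symmetrize in $(i,k)$ the terms
with $k\ne j$. For the term $k=j$ we note that
$\nabla g_\sigma(y)\cdot K(y)=2^{\alpha-2}H[g_\sigma](y,-y)$. With \eqref{eq:key},
this gives
\begin{align*}
\frac N\chi\sum_{i\ne j}\nabla g_\sigma(y_i)\cdot b^i_s
&=\frac12\sum_{\substack{i,k\ne j\\ i\ne k}}H[g_\sigma](y_i,y_k)
+2^{\alpha-2}\sum_{i\ne j}H[g_\sigma](y_i,-y_i)\\
&\le\big(N-2+2^{\alpha-1}\big)A\,\sigma^{-\alpha/a}\sum_{i\ne j}g_\sigma(y_i).
\end{align*}
The first line shows that $D$ is bounded. So is $R$, and the local martingale is a
martingale. The second line shows that $D_s\le2\chi A\sigma^{-\alpha/a}R_s$. Since
$R_0\le g_{2t+\tau}(0)$, Gronwall's lemma yields
\[
\E R_t\le g_{2t+\tau}(0)\exp\Big(\chi A\int_\tau^{2t+\tau}r^{-\alpha/a}dr\Big).
\]
This is \eqref{eq:hyp}, with $2t$ in place of $t$, for
$\nu=N^{-2}\sum_{i\ne j}\mathrm{Law}(X^i_t-X^j_t)$. Lemma \ref{lem:riesz}
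concludes the proof.
\end{proof}

As $\gamma<a$, we may integrate in time. Recalling that $K(0)=0$, we get
\begin{equation}\label{eq:I}
\sup_N\E I(\mu^N)\le C,\qquad\text{where}\quad
I(Q)=\int_0^T\!\!\iint|K(x-y)|^m\,Q_t(dx)Q_t(dy)\,dt .
\end{equation}

\begin{proposition}\label{prop:limit}
Under the assumptions of Theorem \ref{thm:main}, the sequence $(\mu^N)$ is tight in
$\PP(\DD)$, and each of its limits in law belongs a.s.\ to $\mathcal S(\rho_0)$.
\end{proposition}

\begin{proof}
$\diamond$ \emph{Step 1: tightness.}
Let $J$ be uniform on $\{1,\dots,N\}$ and independent of everything else, so that
$\E\mu^N$ is the law of $X^J$. By Jensen's inequality and \eqref{eq:I},
$\E\int_0^T|b^J_s|^mds\le C$. Bounded sets of $W^{1,m}(0,T)$ are relatively compact
in $C([0,T])$, so the processes $\int_0^\cdot b^J_sds$ are tight in
$C([0,T];\R^2)$. The law of $X^J_0$ converges to $\rho_0$, and that of $Z^J$ does
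not depend on $N$. Since addition is continuous from
$\R^2\times C([0,T];\R^2)\times\DD$ to $\DD$, the laws of $X^J$ are tight.
Proposition \ref{prop:szn}$(ii)$ applies.

Let $\mu$ be the limit in law of a subsequence, which we do not relabel. The map
$x\mapsto x_0$ is continuous on $\DD$, so $\mu_0=\rho_0$ a.s.

\smallskip\noindent$\diamond$ \emph{Step 2: truncation.}
For $\eta>0$ let $K_\eta(x)=-x/\max(|x|,\eta)^\alpha$. This function is bounded and
continuous, $|K_\eta|$ increases to $|K|$ as $\eta\downarrow0$, and
\begin{equation}\label{eq:trunc}
|K-K_\eta|\le\eta^{\gamma+1-\alpha}|K|^m .
\end{equation}
Convergence in $\DD$ implies convergence at almost every time. So for $f$ bounded
and continuous, $(x,y)\mapsto\int_s^tf(x_u-y_u)\,du$ is bounded and continuous on
$\DD^2$. Taking $f=|K_\eta|^m$, we see that $I$ is a supremum of continuous
functions. Hence $\E I(\mu)\le C$ by \eqref{eq:I}.

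\smallskip\noindent$\diamond$ \emph{Step 3: identification of the noise.}
If $I(Q)<\infty$, define for $Q$-a.e.\ path $x$
\[
z^Q_t(x)=x_t-x_0-\chi\int_0^tK*Q_u(x_u)\,du .
\]
We have to show that, almost surely, $z^\mu$ is under $\mu$ an $a$-stable process
in the filtration of $x$.

The probability $\E\mu$ on $\DD$ has at most countably many fixed times of
discontinuity \cite[Section 13]{Bil}. So there is a countable dense set
$\TT\subset[0,T]$, containing $0$ and $T$, such that a.s.\ the maps $x\mapsto x_t$,
$t\in\TT$, are continuous $\mu$-almost everywhere. Take
$s_1,\dots,s_n\le s<t$ in $\TT$ and $\xi,\xi_1,\dots,\xi_n\in\mathbb Q^2$. Put
$\Psi(x)=\exp(\ii\sum_l\xi_l\cdot x_{s_l})$ and
\[
F(Q)=\int\Psi(x)\Big(e^{\ii\xi\cdot(z^Q_t(x)-z^Q_s(x))}-e^{-(t-s)|\xi|^a}\Big)Q(dx).
\]
Equation \eqref{eq:part} says that $z^{\mu^N}(X^i)=Z^i$. Given $\FF_s$, the variable
$F(\mu^N)$ is thus an average of $N$ independent centred variables of variance at
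most $1$, and $\E|F(\mu^N)|\le N^{-1/2}$.

Define $F_\eta$ in the same way, with $K_\eta$ in place of $K$. By Step 2, the map
$(x,Q)\mapsto\int_s^tK_\eta*Q_u(x_u)\,du$ is continuous. By the choice of $\TT$, the
bounded function $F_\eta$ is then a.s.\ continuous at $\mu$, so that
$\E|F_\eta(\mu^N)|\to\E|F_\eta(\mu)|$. Moreover
$|F-F_\eta|\le\chi|\xi|\,\eta^{\gamma+1-\alpha}I$ by \eqref{eq:trunc}. It follows
that $\E|F(\mu)|\le C|\xi|\,\eta^{\gamma+1-\alpha}$ for every $\eta>0$, and
$F(\mu)=0$ a.s.

Almost surely this holds for all of the countably many choices of parameters. Then,
under $\mu$ and for $s<t$ in $\TT$, the increment $z^\mu_t-z^\mu_s$ has density
$g_{t-s}$ and is independent of $(x_u)_{u\in\TT,\,u\le s}$. By right continuity of
the paths, the same is true with $[0,T]$ in place of $\TT$.
\end{proof}

\section{Uniqueness of the limit equation}

We now apply the same test functions to \eqref{eq:pde}.

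\begin{proposition}\label{prop:bound}
Every weak solution of \eqref{eq:pde} satisfies $\rho_t\le C\,g_t*\rho_0$ for
$t\in(0,T]$. In particular, for every $\beta\in(0,2)$,
\begin{equation}\label{eq:bounds}
\|\rho_t\|_{L^\infty}\le Ct^{-2/a},\qquad
\sup_x\int|x-y|^{-\beta}\rho_t(dy)\le C\|\rho_t\|_{L^\infty}^{\beta/2}
\le Ct^{-\beta/a}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in\R^2$ and $\tau>0$. For $s\in[0,t]$ let
$\varphi_s=g_{\tau+t-s}(\cdot-x)$ and $u(s)=\lal\rho_s,\varphi_s\ral$. By
\eqref{eq:duhamel} and \eqref{eq:key},
\[
u'(s)\le\chi A\,(\tau+t-s)^{-\alpha/a}u(s),\qquad u(0)\le g_{t+\tau}(0).
\]
By Gronwall's lemma every translate of $\rho_t$ satisfies \eqref{eq:hyp}. Lemma
\ref{lem:riesz} and Jensen's inequality give
\begin{equation}\label{eq:drift}
\sup_{\R^2}\,|K|*\rho_t\le Ct^{-(\alpha-1)/a},\qquad t\in(0,T].
\end{equation}
We may now undo the symmetrization by \eqref{eq:sym}, and estimate $u'$ again, this
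time with \eqref{eq:grad}:
\[
u'(s)=\chi\lal\rho_s,\nabla\varphi_s\cdot K*\rho_s\ral
\le C(t-s)^{-1/a}s^{-(\alpha-1)/a}u(s).
\]
Since
\begin{equation}\label{eq:beta}
\int_0^t(t-s)^{-1/a}s^{-(\alpha-1)/a}ds=Ct^{1-\alpha/a}
\end{equation}
is bounded on $(0,T]$, also when $\alpha=a$, we get $u(t)\le Cu(0)$. This reads
$g_\tau*\rho_t\le C\,g_{t+\tau}*\rho_0$, and we let $\tau\to0$. The first bound in
\eqref{eq:bounds} follows. For the second, split the integral at
$|x-y|=\|\rho_t\|_{L^\infty}^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:uniq}
Let $\alpha<a$ and $\rho_0\in\PP(\R^2)$. Then \eqref{eq:pde} has at most one weak
solution starting from $\rho_0$, and $\mathcal S(\rho_0)$ has at most one element.
\end{proposition}

\begin{proof}
$\diamond$ \emph{Step 1: marginals.}
Let $\rho,\tilde\rho$ be two weak solutions starting from $\rho_0$. Let
$w_t=\rho_t-\tilde\rho_t$, and let $d(t)\le2$ be its total variation norm. Take
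$f\in C_b^\infty$ with $|f|\le1$ and $\varphi_s=g_{t-s}*f$. By \eqref{eq:duhamel}
and \eqref{eq:sym},
\[
\lal w_t,f\ral=\chi\int_0^t\!\!\iint\nabla\varphi_s(x)\cdot K(x-y)\,
\big[w_s(dx)\rho_s(dy)+\tilde\rho_s(dx)w_s(dy)\big]\,ds .
\]
We have $|\nabla\varphi_s|\le B(t-s)^{-1/a}$ by \eqref{eq:grad}. Integrate $|K|$
first against $\rho_s$ or $\tilde\rho_s$, use \eqref{eq:drift}, and take the
supremum over $f$. This gives
\begin{equation}\label{eq:volterra}
d(t)\le C\int_0^t(t-s)^{-1/a}M(s)\,d(s)\,ds,\qquad M(s)=s^{-(\alpha-1)/a}.
\end{equation}
By \eqref{eq:beta} and $\alpha<a$, there is $\ell>0$ such that
$C\int_0^t(t-s)^{-1/a}M(s)\,ds\le\frac12$ for $t\le\ell$. Suppose that $d=0$ on
$[0,t_0]$. Since $M(s)\le M(s-t_0)$, inequality \eqref{eq:volterra} shows that the
supremum of $d$ on $[t_0,t_0+\ell]\cap[0,T]$ is at most half of itself, hence zero.
Starting from $t_0=0$, we find $d=0$ on $[0,T]$.

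\smallskip\noindent$\diamond$ \emph{Step 2: trajectories.}
By Step 1, all solutions of \eqref{eq:sde} with initial law $\rho_0$ have the same
drift field $\chi K*\rho_t$. The elementary inequality
$|K(x)-K(y)|\le C|x-y|\,(|x|^{-\alpha}+|y|^{-\alpha})$ and \eqref{eq:bounds} show
that this field is Lipschitz, with constant $Ct^{-\alpha/a}$. This constant and the
bound \eqref{eq:drift} are integrable on $(0,T)$. Picard iteration, performed path
by path, therefore expresses any solution $X$ as one and the same measurable
function of $(X_0,Z)$. This determines its law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:limit}, $(\mu^N)$ is tight and each limit $\rho$ lies a.s.\
in $\mathcal S(\rho_0)$. Its marginals then form a weak solution of \eqref{eq:pde}
starting from $\rho_0$, and satisfy \eqref{eq:bounds}. The choice $\beta=a-\e$ gives
\eqref{eq:riesz}, which settles the Fair Competition case.

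If $\alpha<a$, Proposition \ref{prop:uniq} gives the two uniqueness statements. All
limits then coincide with the only element of $\mathcal S(\rho_0)$, and the whole
sequence converges. Finally
$\|\rho_t\|_{L^p}\le\|\rho_t\|_{L^\infty}^{1-1/p}\le Ct^{-\frac2a(1-\frac1p)}$,
which is integrable on $(0,T)$ when $p<\frac2{2-a}$.
\end{proof}

\appendix
\section{On uniqueness in the Fair Competition case}\label{app}

For $\alpha=a$, well-posedness of \eqref{eq:pde} for small $\chi$ and data of finite
entropy is proved in \cite{LS}. Proposition \ref{prop:bound} gives uniqueness among
all weak solutions as soon as the initial measure has no atom.

\begin{proposition}
In the Fair Competition case of Theorem \ref{thm:main}, assume that $\rho_0$ has no
atom. Then all the conclusions of the Diffusion Dominated case hold.
\end{proposition}

\begin{proof}
It is enough to extend Proposition \ref{prop:uniq}. By Proposition
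\ref{prop:bound}, inequality \eqref{eq:volterra} also holds with the nonincreasing
function $M(s)=\|g_s*\rho_0\|_{L^\infty}^{(a-1)/2}$. For every $r>0$,
\[
s^{2/a}\|g_s*\rho_0\|_{L^\infty}\le
g(0)\sup_x\rho_0\big(\{y:|x-y|\le rs^{1/a}\}\big)+\sup_{|y|\ge r}g(y).
\]
The first term tends to $0$ with $s$ because $\rho_0$ has no atom, and the second is
small for large $r$. Thus $M(s)=o(s^{-(a-1)/a})$ as $s\to0$. By \eqref{eq:beta},
$\int_0^t(t-s)^{-1/a}M(s)\,ds\to0$ as $t\to0$, and Step 1 goes through.

Step 2 applies on $[t_1,T]$ for any $t_1>0$, starting from $X_{t_1}$, whose law
$\rho_{t_1}$ is now known. The finite dimensional distributions of $X$ at positive
times are therefore determined, and by right continuity so is its law.
\end{proof}

\end{document}
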